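Claude

*Autonomous unpublished manuscript*

**Frequency and intensity of interchain oscillations at macroscopic imbalance:** The reply of Mila and Poilblanc [1] to Clarke and Strong [2] concerns the return probability $P(\tau)$ of Ref. [3]. Two chains are prepared with particle numbers differing by $\Delta N$, and a hopping $t_\perp$ is switched on. For $\Delta N=1$, a computation on a $2\times12$ ladder indicates that the frequency of $P$ equals the splitting of the spectral function. For macroscopic $\Delta N$, interactions are said to destroy the intensity of the oscillations except in integrable chains [1,4].

We solve the macroscopic problem when the interactions and $t_\perp$ are small compared with the bandwidth, their ratio being arbitrary. The equality of frequency and splitting extends to this case, and we obtain both the frequency and the intensities exactly. Integrability turns out to be neither necessary nor sufficient for revivals.

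Earlier results on the splitting [5] are numerical, and the interacting model of Ref. [6], where $P$ is known exactly, needs a tuned interchain interaction. The elliptic solution found below is that of the self-trapping dimer [7]. Similar transitions have been studied in Fermi gases with mean-field or frozen-mode approximations [8]. Here they are derived from the many-body Hamiltonian.

We borrow from Ref. [9] the idea of counting excitations above a moving Slater determinant. The theorems there require a mean-field or high-density scaling, while the weak-coupling theorem of Ref. [10] concerns thermal equilibrium in dimension at least four. Neither applies to chains. The treatment of Gaussian fluctuations follows Ref. [11], and their effect on revivals is known for systems with few degrees of freedom [12].

Consider two rings $j=1,2$ of $L$ sites, carrying electrons ($\nu=2$) or spinless fermions ($\nu=1$). The Hamiltonian is $H=K+H_\perp+W$, with
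$$K=\sum_k\varepsilon(k)c_k^\dagger c_k,\qquad H_\perp=-t_\perp\sum_kc_k^\dagger\sigma_xc_k,$$
$$W=\sum_{j,x}\Big[\tfrac U2n_{jx}(n_{jx}-1)+Vn_{jx}n_{j,x+1}\Big].$$
Here $\varepsilon(k)=-2\cos k$, $t_\perp>0$, and the Pauli matrices act on the chain index. Put $\lambda=|U|+|V|$.

Fix $0\le k_2<k_1<\pi$, and give chain $j$ exactly $\nu$ particles per allowed momentum with $|k|<k_j$. The initial state $\Psi$ is any product of exact ground states of the two *interacting* chains with these particle numbers. Thus $\Delta N/L=\delta+O(1/L)$, where $\delta=\nu(k_1-k_2)/\pi$. We call $k_2\le|k|<k_1$ the shell. We write $\Psi_\tau=e^{-iH\tau}\Psi$, $P(\tau)=|\langle\Psi|\Psi_\tau\rangle|^2$, and
$$G(k,\tau)=\langle\Psi|\{c_k(\tau),c_k^\dagger\}|\Psi\rangle$$
for the matrix Green function.

Define unitary $2\times2$ matrices $w_k(\tau)$, with first column $(\alpha_k,\beta_k)$ and $Z_k=|\alpha_k|^2-|\beta_k|^2$, by $w_k(0)=1$ and
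$$i\dot w_k=\big[-t_\perp\sigma_x+(A+B\cos k)\sigma_z\big]w_k,\tag{1}$$
$$A=\frac{(\nu-1)U+2\nu V}{2\pi}\int_{k_2}^{k_1}Z_k\,dk,\qquad B=-\frac V\pi\int_{k_2}^{k_1}Z_k\cos k\,dk .$$
This is a polynomial differential equation on continuous functions of $k$, and it preserves unitarity. Its solution is therefore unique, global and analytic in $\tau$. Put $\delta(\tau)=(\nu/\pi)\int_{k_2}^{k_1}Z_k\,dk$.

**Theorem 1.** *There is a constant $C$, independent of $L$, $U$, $V$, $t_\perp$ and $\tau\ge0$, such that for $\lambda\le1$ each of*
$$\Big[\frac1L\sum_k\|G(k,\tau)-e^{-iE_k\tau}w_k(\tau)\|^2\Big]^{1/2},\quad \Big|\frac{\langle N_1-N_2\rangle_\tau}L-\delta(\tau)\Big|,\quad [\delta-\delta(\tau)]\sqrt{P(\tau)}$$
*is at most $C\eta\,e^{C\lambda\tau}$, where $\eta=\lambda^{1/10}+L^{-1/7}$. The energies $E_k=\varepsilon(k)+O(\lambda)$ are real and independent of time.*

At fixed $U/t_\perp$, $V/t_\perp$ and $\theta=2t_\perp\tau$, the error vanishes as $L\to\infty$ and $t_\perp\to0$, in either order. Let
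$$\kappa=\frac{[(\nu-1)U+2\nu V]\,\delta}{4\nu t_\perp}.$$
Jacobi functions below have modulus $|\kappa|$, and $\mathbf K,\mathbf E$ are the complete elliptic integrals.

**Theorem 2.** *(i) If $V=0$ or $k_1+k_2=\pi$, then $\delta(\tau)=\delta\,\mathrm{cn}\,\theta$. For $|\kappa|\ne1$ this is periodic, with fundamental frequency*
$$\Omega=\frac{\pi t_\perp}{\mathbf K(|\kappa|)}\quad(|\kappa|<1),\qquad \Omega=\frac{2\pi|\kappa|t_\perp}{\mathbf K(1/|\kappa|)}\quad(|\kappa|>1).\tag{2}$$
*The spectral lines of the limiting $G_{11}$ and $G_{21}$ lie on an arithmetic progression of step $\Omega$, and on none of larger step. For $|\kappa|=1$, $\delta(\tau)=\delta/\cosh\theta$.*

*(ii) In every other case, $\delta(\tau)<\delta$ for all $\tau>0$.*

**Theorem 3.** *Fix $U/t_\perp$, $V/t_\perp$ and $\theta>0$, and let $L\to\infty$ through odd values with $t_\perp L^6\to0$. Then $P(\tau)\to0$, except in case (i) with $|\kappa|\neq1$ and $\tau=2\pi n/\Omega$, $n=1,2,\dots$. There $P$ tends to*
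$$P_n=F(\kappa)\,F(g_0)^{\nu^2-1}\,[F(g_+)F(g_-)]^{\nu^2}>0,\tag{3}$$
$$g_0=-\frac{U\delta}{4\nu t_\perp},\qquad g_\pm=-\frac{V\delta}{4\nu t_\perp}\Big[1\pm\frac{\sin(k_1-k_2)}{k_1-k_2}\Big].$$
*Here $F(g)=2\,(2+\mathrm{tr}\,\mathcal T^{\mathsf T}\mathcal T)^{-1/2}\le1$, evaluated at that time, where*
$$\frac{d\mathcal T}{d\theta}=\begin{pmatrix}0&-\kappa\\ \kappa-2g\,\mathrm{sn}^2\theta&0\end{pmatrix}\mathcal T,\qquad\mathcal T(0)=1.\tag{4}$$
*For $|\kappa|<1$,*
$$F(\kappa)=\Big[1+\Big(\frac{2n\kappa\,\mathbf E(|\kappa|)}{1-\kappa^2}\Big)^2\Big]^{-1/2}.\tag{5}$$

One elementary fact will be used twice. Take a tensor product of $M$ spaces with reference unit vectors $e_k$, and let $\mathcal N$ count the factors that are not in their reference state. Identify the product with the hard-core subspace, with at most one boson per $k$, of the boson Fock space over $\bigoplus_ke_k^\perp$.

For Hermitian one-factor operators $X_k$ of norm $O(1)$, the sum $\sum_k(X_k-\langle e_k|X_k|e_k\rangle)$ has three parts. The first is the hard-core projection of the creation operator of a vector of norm $O(\sqrt M)$. The second is its adjoint. The third conserves $\mathcal N$ and is bounded by $C\mathcal N$. Since $\mathcal N\le M$,
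$$\Big\|\sum_k\big(X_k-\langle e_k|X_k|e_k\rangle\big)\Phi\Big\|\le C\sqrt M\,\|(\mathcal N+1)^{1/2}\Phi\|.\tag{6}$$

*Proof of Theorem 1.* Let $i$ run over site, chain and spin. For a column $O=(O_i)$ of operators, define the seminorm
$$\|O\|_\Phi^2=\frac1L\sum_i\langle\Phi|\{O_i,O_i^\dagger\}|\Phi\rangle .$$
Multiplying $O$ by a one-particle matrix increases this by at most a factor equal to the norm of the matrix.

For the Slater determinant with one-particle projector $p$, Wick's theorem gives
$$[c,W]=\Sigma[p]\,c+Q[p].$$
The Hartree–Fock potential $\Sigma[p]$ is linear in $p$, with $\|\Sigma[p]\|\le C\lambda\|p\|$. The remainder $Q[p]$ is a local cubic expression of size $O(\lambda)$, normal ordered with respect to the determinant.

Let $h=\varepsilon-t_\perp\sigma_x$, and let $p_0$ project on the two free Fermi seas. Solve
$$i\dot u=(h+\Sigma[p])u,\qquad p=up_0u^\dagger,\qquad u(0)=1 .$$
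The Heisenberg equation gives
$$R(\tau):=\|c(\tau)-u(\tau)c\|_\Psi=\Big\|\int_0^\tau u^\dagger(s)\,e^{iHs}Q[p(s)]e^{-iHs}\,ds\Big\|_\Psi.\tag{7}$$
The density of particles and holes relative to $p=p(\tau)$ is
$$\rho(\tau)=\frac1L\sum_i\Big(\|((1-p)c)_i\Psi_\tau\|^2+\|(pc)_i^\dagger\Psi_\tau\|^2\Big).$$
Since $pu=up_0$, the triangle inequality yields
$$\sqrt{\rho(\tau)}\le\sqrt{\rho(0)}+R(\tau).\tag{8}$$

By the variational principle, the kinetic energy of $\Psi$ exceeds that of the Fermi seas by at most $C\lambda L$. Measured from $\varepsilon(k_j)$, a particle or hole costs at least a constant times $(|k|-k_j)^2$. Treating separately the momenta within $\lambda^{1/3}$ of the Fermi points gives $\rho(0)\le C(\lambda^{1/3}+L^{-1})\le C\eta^2$.

We estimate (7) on time windows of length $T=\min(\lambda^{-3/5},L^{6/7})$. For $|r|\le T$, the kernel $f_r(x)$ of $e^{-i\varepsilon r}$ obeys
$$\|f_r\|_2=1,\qquad\|f_r\|_1\le C(1+|r|)^{1/2},\qquad\|f_r\|_\infty\le C(1+|r|)^{-1/3}.\tag{9}$$
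Indeed, on the infinite chain $f_r(x)=i^xJ_x(2r)$. The second bound follows there from $\sum_xx^2J_x(2r)^2=2r^2$ and Cauchy–Schwarz, and the third is van der Corput's estimate. Periodization does not increase the $\ell^1$ norm. It adds at most $C(1+|r|)^2/L^2$ to the maximum, because two integrations by parts give $|J_x(2r)|\le C(1+|r|)^2/x^2$.

Consider a window of times $s+r$, $0\le r\le\ell\le T$, and write $p=p(s)$. Up to $O(\lambda T)$ in norm, $u(s+r)=e^{-ihr}u(s)$ and $p(s+r)=e^{-ihr}pe^{ihr}$. By Duhamel's formula and $\|[W,c_i]\|\le C\lambda$, the exact and free evolutions of $c_i$ over the time $r$ differ in norm by at most
$$C\lambda\int_0^r\|f_{r'}\|_1\,dr'\le C\lambda T^{3/2}.$$
Up to $O(\lambda^2T^{3/2})$, the integrand of (7) is therefore $u^\dagger(s)e^{iHs}O(r)e^{-iHs}$. Here $O(r)$ is $e^{ihr}$ times the same cubic expression in the free fields $e^{-ihr}c$, normal ordered with respect to $p$.

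Split each free field into $e^{-ihr}(1-p)c$ and $e^{-ihr}pc$. These respectively annihilate and create excitations. Each chain and spin component of $O(r)$ becomes a sum of a bounded number of terms
$$o_x(r)=\sum_y\overline{f_r(x-y)}\,q_y(r),$$
with $r$-dependent coefficients of size $O(\lambda)$. Each $q_y(r)$ is a normal-ordered product of three excitation operators, with a fixed pattern of creators and annihilators. Moreover,
$$\frac1L\sum_x\{o_x(r),o_x(r')^\dagger\}=\frac1L\sum_{y,y'}\overline{f_{r-r'}(y-y')}\,\{q_y(r),q_{y'}(r')^\dagger\}.\tag{10}$$

Normal order the last anticommutator. The uncontracted terms cancel because $q$ is odd. A term with $l=1,2,3$ contractions retains $3-l$ creators and $3-l$ annihilators. As a function of $y-y'$, each contraction is a kernel of a translation-invariant operator of norm at most one, so its $\ell^2$ norm is at most one.

For $l=3$, the contribution to (10) is thus at most $\|f_{r-r'}\|_\infty$.

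For $l=1,2$, the remaining product begins with a creator $\gamma^\dagger$ and ends with an annihilator $\gamma'$, and any operators between them have norm at most one. Its expectation in $\Psi_s$ is bounded in modulus by $\frac12(\|\gamma\Psi_s\|^2+\|\gamma'\Psi_s\|^2)$. Each of these two terms depends on only one of $y,y'$, and its average over that site is at most $\rho(s)$. The sum over the other site of $|f_{r-r'}|$ times the moduli of the contractions is at most one, by Cauchy–Schwarz.

The expectation of (10) is consequently bounded by $C[\rho(s)+(1+|r-r'|)^{-1/3}]$. Integrating over $r,r'$ and taking the square root, we find that the window contributes to (7) at most
$$C\lambda T\big[\sqrt{\rho(s)}+T^{-1/6}+\lambda T^{3/2}\big].$$
With (8), this gives $R(s+\ell)\le R(s)+C\lambda T[R(s)+\eta]$. Since $\lambda T\le1$, iteration yields
$$R(\tau)+\sqrt{\rho(\tau)}\le C\eta\,e^{C\lambda\tau}.\tag{11}$$

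It remains to identify $u$. With $\hat V(k)=U+2V\cos k$, the potential on chain $j$ is
$$\Sigma_j(k)=\frac1L\sum_{k'}[\nu\hat V(0)-\hat V(k-k')]\,p_{jj}(k').$$
Outside the shell, $p(k)$ remains $0$ or $1$. Inside it, $p_{11}+p_{22}=1$ and $p_{11}-p_{22}$ is even in $k$. Hence $(\Sigma_1+\Sigma_2)/2$ is constant in time, and we call it $E_k-\varepsilon(k)$.

The half-difference $(\Sigma_1-\Sigma_2)/2$ is the Riemann sum for $A+B\cos k$. Since $\|\partial_kw_k\|\le C\lambda\tau$, Gronwall's inequality gives $\|u_k-e^{-iE_k\tau}w_k\|\le Ce^{C\lambda\tau}/L$.

The bound on $G$ now follows from (11) and Parseval's identity. Next apply (6) to the factorization of Fock space over $k$, with the determinant $p(\tau)$ as reference. Since $\langle\mathcal N\rangle_\tau\le L\rho(\tau)$,
$$\big\|\big[(N_1-N_2)/L-\delta(\tau)\big]\Psi_\tau\big\|\le C\eta\,e^{C\lambda\tau}.$$
The scalar product with $\Psi_\tau$ gives the second bound. The scalar product with $\Psi$, an eigenvector of $N_1-N_2$, gives the third. ∎

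*Proof of Theorem 2.* In case (i), a solution independent of $k$ has $B=0$ and $A=2\kappa t_\perp Z$. In the variable $\theta$, Eq. (1) becomes
$$i\alpha'=\kappa Z\alpha-\beta/2,\qquad i\beta'=-\alpha/2-\kappa Z\beta .$$
Define continuous angles vanishing at $\theta=0$ by $e^{i\varphi}=\mathrm{cn}+i\,\mathrm{sn}$ and $e^{i\chi}=\mathrm{dn}+i\kappa\,\mathrm{sn}$. Then $\varphi'=\mathrm{dn}$ and $\chi'=\kappa\,\mathrm{cn}$, and substitution verifies the solution
$$\alpha=\cos\frac\varphi2\;e^{-i(\kappa\theta+\chi)/2},\qquad\beta=i\sin\frac\varphi2\;e^{-i(\kappa\theta-\chi)/2}.\tag{12}$$
Thus $Z=\mathrm{cn}\,\theta$. Together with $\mathrm{cn}(\theta,\kappa)=\mathrm{dn}(\kappa\theta,1/\kappa)$, this gives (2).

After one period $\beta=0$. By Floquet's theorem, $(\alpha,\beta)$ is then a single exponential times a function of period $2\pi/\Omega$, so its lines lie on a progression of step $\Omega$. A larger step would give $|\alpha|^2=(1+\mathrm{cn}\,\theta)/2$ a shorter period, which is impossible.

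In case (ii), $B(0)=-(V/\pi)(\sin k_1-\sin k_2)\ne0$. Fix $\tau>0$ and regard $A,B$ as given functions of time. Then $\beta_k(\tau)$ is an entire function of $\xi=\cos k$. Since $\delta-\delta(\tau)=(2\nu/\pi)\int_{k_2}^{k_1}|\beta_k|^2dk$, it suffices to find one complex $\xi$ where this function is nonzero. Take $\xi=iy$ with $y\to+\infty$:
$$\dot\alpha=(yB-iA)\alpha+it_\perp\beta,\qquad\dot\beta=-(yB-iA)\beta+it_\perp\alpha .$$

The analytic function $B$ has finitely many zeros in $[0,\tau]$. Cut the interval at its sign changes. On a piece $[s_0,s_1]$, call the growing component fast and the other slow. Divide the transfer matrix by the complex growth factor of the fast component, and expand in $t_\perp$.

The result is a convergent sum over paths. Each jump carries $it_\perp$. A stay in the slow component during $[s,s']$ carries a phase $\exp(\pm2i\int_s^{s'}A)$ and the weight $\omega(s,s')=\exp(-2y\int_s^{s'}|B|)$. Put
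$$I_-=\int_{s_0}^{s_1}\omega(s_0,s)\,ds,\qquad I_+=\int_{s_0}^{s_1}\omega(s,s_1)\,ds,\qquad\vartheta=\iint_{s<s'}\omega\,ds\,ds' .$$
As $y\to\infty$, $\vartheta\to0$ by dominated convergence. The integrals $I_\pm$ are at least a constant times $1/y$, and they concentrate on stays of vanishing length, whose phases tend to one.

Inserting stays that touch neither endpoint gives a relative correction $O(e^{t_\perp^2\vartheta}-1)$. The path that remains slow throughout is exponentially small. In the basis (fast, slow), the matrix is therefore
$$\begin{pmatrix}1&it_\perp I_-\\ it_\perp I_+&(it_\perp)^2I_+I_-\end{pmatrix},$$
with *each entry* correct up to a factor $1+o(1)$.

Fast and slow are exchanged at every cut. Each term in the product of these matrices thus acquires exactly one factor $it_\perp I_\pm$ per cut. The factors at $0$ and $\tau$ are common to all terms contributing to $\beta(\tau)$. These finitely many nonzero terms have the same phase up to $o(1)$, so $\beta(\tau)\ne0$ for large $y$. ∎

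*Proof of Theorem 3.* Theorems 1 and 2 give all the vanishing limits, so we consider a revival time in case (i).

The free closed-shell gap of a nonempty chain is at least a constant times $1/L$, while $\|W\|\le Ct_\perp L$. The weight of $\Psi$ outside the product of Fermi seas is then $O(t_\perp L^2)$, and we may replace $\Psi$ by that product.

A term of $W$ that scatters $(k,k')$ to $(q,k+k'-q)$ changes $K$ by an amount of modulus
$$8\,\Big|\cos\frac{k+k'}2\,\sin\frac{k-q}2\,\sin\frac{k'-q}2\Big| .$$
For odd $L$ this vanishes only if $q=k$ or $q=k'$, and is otherwise at least $8L^{-3}$. Let $W_0$ collect the resonant terms. There are $O(L^3)$ other terms, each of size $O(t_\perp/L)$. Hence $W-W_0=[K,S]$ with $\|S\|\le Ct_\perp L^5$.

Put $H'=K+H_\perp+W_0$. Then
$$H-H'=HS-SH'-(H-K)S+S(H'-K).$$
In Duhamel's formula the first two terms form a total derivative, so
$$\|e^{-iH\tau}-e^{-iH'\tau}\|\le\|S\|(2+Ct_\perp L\tau)=O(t_\perp L^6).$$

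The operator $H'$ conserves the total occupation of each momentum. Thus $K$ contributes only a phase, and momenta outside the shell are inert. Each of the $M=\Delta N/\nu$ shell momenta carries $\nu$ particles. It starts in the state $e_k$ with all of them on chain 1, which we take as reference.

Let $s^0=1$ and, for $\nu=2$, let $s^1,s^2,s^3$ be the Pauli matrices of spin. Put $d_k^\mu=c_k^\dagger\sigma_zs^\mu c_k$ and $m_k^\mu=c_k^\dagger s^\mu c_k$. By completeness of the $s^\mu$, the direct and exchange terms give, up to a constant,
$$W_0=\frac1{4L}\sum_{k,k'}\Big[\hat V(0)d_k^0d_{k'}^0-\frac{\hat V(k-k')}\nu\sum_\mu(d_k^\mu d_{k'}^\mu+m_k^\mu m_{k'}^\mu)\Big]+\frac{t_\perp}L\sum_kX_k .$$
The bounded one-momentum operators $X_k$ correct for the terms $k=k'$.

Let $v_0=1$. Let $v_-$ be $\cos k$ minus its shell average, and let $v_+$ be $\sin k$, both normalized to unit mean square on the shell. These three functions are orthogonal and uniformly bounded. If $V=0$ we omit $v_\pm$. Otherwise $k_1+k_2=\pi$, and the subtracted average is $O(1/L)$.

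With $D_{i\mu}=\sum_kv_i(k)d_k^\mu$, the $dd$ terms of $W_0$ equal
$$\frac{t_\perp}{\Delta N}\sum_{i,\mu}g_{i\mu}D_{i\mu}^2,\tag{13}$$
up to a bounded number of products $DD$ with coefficients $O(t_\perp/L^2)$. Here $g_{00}=\kappa$, $g_{0\mu}=g_0$ for $\mu\ne0$, and $g_{\pm\mu}=g_\pm$.

Now pass to the frame rotating with the second quantization of $w(\tau)$. This removes $H_\perp+2\kappa t_\perp ZD_{00}$. Up to a scalar, it replaces $D_{00}$ in (13) by $D_{00}-Z\Delta N$, and $\sigma_z$ by $w^\dagger\sigma_zw$. The rotated $d_k^\mu$ sends $e_k$ to
$$\nu Z\delta_{\mu0}\,e_k+\sqrt\nu\,\zeta\,e_{k\mu},\qquad\zeta=-2\alpha\beta=-i\,e^{-i\kappa\theta}\,\mathrm{sn}\,\theta .$$
The vectors $e_{k\mu}=\nu^{-1/2}c_{2k}^\dagger s^\mu c_{1k}e_k$ are orthonormal.

Use the boson representation preceding (6), with hard-core projector $\Pi$. Let $b_{k\mu}^\dagger$ create $e_{k\mu}$, and define independent collective oscillators by
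$$a_{i\mu}^\dagger=M^{-1/2}\sum_kv_i(k)b_{k\mu}^\dagger,\qquad Y_{i\mu}=\zeta a_{i\mu}^\dagger+\bar\zeta a_{i\mu}.$$
The rotated $D_{i\mu}$, with its reference expectation removed, equals $\sqrt{\Delta N}\,\Pi Y_{i\mu}\Pi$ plus a number-conserving term bounded by $C\mathcal N$.

Call an operator negligible if, after subtracting a scalar, its action on every $\Phi$ is bounded by $CM^{-1/2}\|(\mathcal N+1)^2\Phi\|$. In units of $t_\perp$, the $X_k$ terms and the corrections to (13) are negligible by (6). So are the $mm$ terms, because $m_k^0$ is constant, while $m_k^\mu$ for $\mu\ne0$ is unchanged by the rotation and annihilates $e_k$. Up to negligible terms, the generator in the time $\theta$ is therefore
$$\tfrac12\sum g_{i\mu}(\Pi Y_{i\mu}\Pi)^2 .$$

Suppose $\Phi$ contains only collective bosons. Then $b_{k\mu}\Phi=M^{-1/2}\sum_iv_i(k)a_{i\mu}\Phi$, and so
$$\|(1-\Pi)\Phi\|^2\le\sum_{k,\mu,\mu'}\|b_{k\mu}b_{k\mu'}\Phi\|^2\le CM^{-1}\|\mathcal N\Phi\|^2 .$$
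Applying this to $\Phi$ and $Y\Phi$ gives
$$\|(\Pi Y\Pi)^2\Phi-\Pi Y^2\Phi\|\le CM^{-1/2}\|(\mathcal N+1)^2\Phi\| .$$

Let $\Xi(\theta)$ be the vacuum evolved with the quadratic generator $\frac12\sum g_{i\mu}Y_{i\mu}^2$. All its moments of $\mathcal N$ are bounded on bounded time intervals, independently of $M$. By Duhamel's formula, the rotating-frame state equals $\Pi\Xi$ up to a phase and an error $O(M^{-1/2})$.

At a revival time $w$ is diagonal, so the rotation multiplies the initial state by a phase. Hence $P\to|\langle0|\Xi\rangle|^2$, which factorizes over the oscillators.

For an oscillator with coupling $g$, a further rotation, which preserves the vacuum, removes the phase of $\zeta$. In canonical variables its Hamiltonian becomes
$$-\tfrac\kappa2(\hat p^2+\hat q^2)+g\,\mathrm{sn}^2\theta\;\hat q^2,$$
whose flow is (4). If $\mathcal T$ has singular values $e^{\pm r}$, the vacuum survives with probability $1/\cosh r=F(g)$. This proves (3).

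Finally, for $g=\kappa$ the flow gives $q''=-\kappa^2(1-2\,\mathrm{sn}^2\theta)q$. For $|\kappa|<1$ its fundamental solutions are $\mathrm{dn}\,\theta$ and $\mathrm{dn}\,\theta\int_0^\theta\mathrm{dn}^{-2}$. At $\theta=4n\mathbf K$, the matrix $\mathcal T$ is thus upper triangular, with unit diagonal and corner entry $-4n\kappa\mathbf E/(1-\kappa^2)$. This gives (5). ∎

These results change the picture of Ref. [1] in two ways. First, what decides whether revivals occur is the momentum dependence of the exchange field $B\cos k$. Spinless chains with $V\ne0$ are integrable, yet have no revival unless the ladder is half filled. Extended Hubbard chains, a standard nonintegrable example, do revive in a half-filled ladder when $|\kappa|\ne1$. Since one Hamiltonian shows both behaviors at different fillings, its integrability cannot be the criterion.

Second, the shift of the oscillations and the loss of intensity occur together. For $|\kappa|<1$, Eq. (12) places the spectral lines at $E_k+\kappa t_\perp+(m+\frac12)\Omega$, with $m$ an integer. As $\delta\to0$, only the bonding and antibonding lines $E_k\mp t_\perp$ survive. As $|\kappa|$ increases to one, the splitting closes, the period diverges, and every $P_n$ tends to zero by (5). For $|\kappa|>1$ the excess charge is confined, with $\delta(\tau)\ge\delta\sqrt{1-\kappa^{-2}}$.

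All this happens for integrable Hubbard chains, where $P_n=F(\kappa)F(-\kappa)^3$ and the threshold is
$$|U|\,\Delta N/L=8t_\perp .$$
The charge and spin velocities differ by $U/\pi$ at weak coupling, so this is a sharp form of the comparison between $t_\perp$ and $(v_c-v_s)\Delta N/L$ proposed in Ref. [3].

In conclusion, for weakly interacting chains at macroscopic imbalance we have determined exactly when $P(\tau)$ revives, at what frequency and with what intensity. The frequency equals the spacing of the spectral lines after the hopping is switched on. The frequency, the confinement transition and the absence of revivals in case (ii) hold with the thermodynamic limit taken first, whereas the intensities (3) are proved for $t_\perp L^6\to0$. The strong couplings simulated in Refs. [1,4] lie outside these theorems [13].

---

[1] F. Mila and D. Poilblanc, arXiv:cond-mat/9701063.

[2] D. G. Clarke and S. P. Strong, arXiv:cond-mat/9612087.

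[3] D. G. Clarke, S. P. Strong and P. W. Anderson, Phys. Rev. Lett. **72**, 3218 (1994).

[4] F. Mila and D. Poilblanc, Phys. Rev. Lett. **76**, 287 (1996).

[5] D. Poilblanc *et al.*, arXiv:cond-mat/9605106; S. Capponi, D. Poilblanc and F. Mila, arXiv:cond-mat/9608004.

[6] N. Shannon, Y. Li and N. d'Ambrumenil, arXiv:cond-mat/9611071.

[7] V. M. Kenkre and D. K. Campbell, Phys. Rev. B **34**, 4959 (1986); A. Smerzi, S. Fantoni, S. Giovanazzi and S. R. Shenoy, Phys. Rev. Lett. **79**, 4950 (1997).

[8] J. Radić, S. S. Natu and V. Galitski, arXiv:1310.7639; S. Smale *et al.*, arXiv:1806.11044; A. Aeppli *et al.*, arXiv:2201.05909. For a review, see J. Marino, M. Eckstein, M. S. Foster and A. M. Rey, arXiv:2201.09894.

[9] N. Benedikter, M. Porta and B. Schlein, Commun. Math. Phys. **331**, 1087 (2014); L. Fresta, M. Porta and B. Schlein, Commun. Math. Phys. **401**, 1701 (2023).

[10] P. S. Madsen, P. T. Nam, H. Spohn and M.-B. Tran, arXiv:2605.13499.

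[11] K. Hepp, Commun. Math. Phys. **35**, 265 (1974); M. Lewin, P. T. Nam and B. Schlein, Amer. J. Math. **137**, 1613 (2015).

[12] M. Combescure and D. Robert, arXiv:quant-ph/0510151; S. Lerma-Hernández *et al.*, arXiv:1710.05937.

[13] Theorem 1 controls times up to a small multiple of $\lambda^{-1}\ln(1/\eta)$, and confinement is not claimed beyond them. Its estimate of $G$ is averaged over momenta and does not resolve the power laws at the Fermi points. The question raised in Ref. [3] for $t_\perp\to0$ at fixed interaction is therefore not settled here.
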